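\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{_{\rm loc}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\title{Convex integrals without growth conditions: continuity,
the Kellogg property and its failure for nearly linear growth}
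\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small
{\bf Abstract}.
We study minimizers of scalar convex superlinear integrals in arbitrary
bounded open subsets of $\R^n$, with no upper growth condition and no
restriction on the anisotropy. We show that the irregular boundary points,
and the discontinuity points of a bounded quasiminimizer, form sets of zero
$(n-1)$-dimensional measure. Under the $\nabla_2$ condition these sets have
zero capacity. Thus the Kellogg property holds, and for even integrands the
Dirichlet problem with continuous data has a unique bounded solution.

The $\nabla_2$ condition cannot be dropped. For the integrand
$|\nabla u|\log(1+|\nabla u|)$ we construct, in every dimension $n\ge2$,
an open set whose irregular boundary points have positive capacity.}

\bigskip
\noindent{\small\emph{Key words and phrases}:
anisotropic growth, capacity, Dirichlet problem, generalized Orlicz growth,
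Kellogg property, nearly linear growth, nondoubling integrand, polar set,
quasiminimizer, regular boundary point.}

\section{Introduction}

We consider real-valued minimizers of
\[
   \int_\Om F(x,\nabla u)\,dx,
\]
where $\Om\subset\R^n$, $n\ge2$, is a bounded open set and $F(x,\xi)$ is
convex and superlinear in $\xi$. Typical integrands are
\begin{equation}\label{eq-models}
 a(x)\sum_{i=1}^n|\xi_i|^{p_i},\qquad
 \sum_{i=1}^n|\xi_i|^{p_i(x)},\qquad
 e^{\xi_1^2}-1+|\xi|^p,\qquad
 |\xi|\log(1+|\xi|).
\end{equation}
If $F$ is strictly convex in $\xi$, then every $f\in C(\bdy\Om)$ gives rise
to a generalized solution $Hf$ of the Dirichlet problem. We call
$x\in\bdy\Om$ \emph{regular} if
\[
   \esslim_{\Om\ni y\to x}Hf(y)=f(x)\quad\text{for all }f\in C(\bdy\Om),
\]
and \emph{irregular} otherwise. The \emph{Kellogg property} is the statement
that the irregular points form a set of capacity zero.

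For the Laplacian this is the classical theorem of Kellogg and Evans, and for
$F=|\xi|^p$ we refer to Hedberg--Wolff~\cite{HW} and Kilpel\"ainen~\cite{Kil}.
Variable exponents were treated by Latvala--Lukkari--Toivanen~\cite{LLT} and
Adamowicz--Bj\"orn--Bj\"orn~\cite{ABB}. Harjulehto--Juusti~\cite{HJ} extended
the result to generalized Orlicz growth, see also Benyaiche--Khlifi~\cite{BK}.
In all these papers the growth in $\xi$ is the same in every direction, and
both the doubling condition $\Delta_2$ and the dual condition $\nabla_2$ hold.
Without growth conditions, continuity up to the boundary is known for
integrands $F(\xi)$ in convex domains, see Clarke~\cite{Cl},
Bousquet--Mariconda--Treu~\cite{BMT} and Bousquet~\cite{Bo}. As far as we know,
it has been open for each of the integrands in \eqref{eq-models} whether the
Kellogg property holds.

We answer this question for a class of integrands which we call
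\emph{admissible} (Definition~\ref{def-adm}). After subtraction of an affine
function, it contains \emph{every} convex superlinear $F:\R^n\to\R$.
Measurable coefficients are allowed, and so are anisotropic variable exponents
and the integrands in~\cite{HJ}. We say that $F$ satisfies $\nabla_2$ if there
are $p>1$ and $C$ such that
\begin{equation}\label{eq-nabla2}
   F(x,s\xi)\le Cs^pF(x,\xi)+C\quad\text{for all $x,\xi\in\R^n$ and }0<s\le1.
\end{equation}
The capacity $C_F$ and the polar sets are defined in Section~\ref{sect-prelim}.

\begin{thm}\label{thm-kellogg}
\textup{(The Kellogg property)}
Let $F$ be admissible and strictly convex in $\xi$. Then the set $I$ of
irregular boundary points is polar. In particular $\Hm(I)=0$, and if $F$
satisfies $\nabla_2$, then $C_F(I)=0$.
\end{thm}

Isotropy and doubling are therefore not needed. The remaining assumption
$\nabla_2$ is of a different nature, since the Kellogg property is false for
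the last integrand in \eqref{eq-models}.

\begin{thm}\label{thm-counter}
Let $F(\xi)=|\xi|\log(1+|\xi|)$ and $B=B(0,1)\subset\R^n$, $n\ge2$. Then there
is a compact set $K\subset B$ with $C_F(K)>0$ such that every point of $K$ is
an irregular boundary point of $B\setminus K$. Moreover, there is a constant
$C_0$ such that $|v|\le C_0$ for every bounded minimizer $v$ in $B\setminus K$
which tends to zero at $\bdy B$.
\end{thm}

The earlier proofs of the Kellogg property use Harnack-type estimates, which
also give continuity inside $\Om$. Such estimates are not available here.
Already for the anisotropic $p$-Laplacian, the continuity of bounded solutions
is described as unknown in Ciani--Galeotti--Skrypnik~\cite{CGS}. Semicontinuous
representatives, and hence continuity a.e., have been obtained for equations of
this type, see Liao~\cite{Liao} and also Ambrosio--Ciani--Cupini~\cite{ACC}.
We get a much smaller exceptional set, for all admissible integrands.

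\begin{thm}\label{thm-cont}
Let $F$ be admissible. Then every locally bounded quasiminimizer has a
representative whose set $E$ of discontinuity points is polar. In particular
$\Hm(E)=0$, and if $F$ satisfies $\nabla_2$, then $C_F(E)=0$.
\end{thm}

This is continuity of the function on $\Om$, and not only of its restriction
to $\Om\setminus E$. Local boundedness is a real assumption in this generality,
see Giaquinta~\cite{Gi}. Our last result shows that the Dirichlet problem is
well posed and that Theorem~\ref{thm-kellogg} is sharp.

\begin{thm}\label{thm-unique}
Let $F$ be admissible, even and strictly convex in $\xi$, and satisfy
$\nabla_2$. If $f\in C(\bdy\Om)$, then $Hf$ is the only bounded minimizer in
$\Om$ which has the essential limit $f(x)$ at all $x\in\bdy\Om$ outside a set of
capacity zero. Moreover, a compact set has capacity zero if and only if it
consists of irregular boundary points of some bounded open set.
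\end{thm}

We do not decide when the set $E$ in Theorem~\ref{thm-cont} is empty, and we
neither use nor prove a Wiener criterion.

The outline of the paper is as follows. Section~\ref{sect-prelim} contains the
assumptions on $F$ and the facts about polar sets that we need. In
Section~\ref{sect-density} we replace the Harnack inequality by a density
estimate, in balls dual to the sublevel sets of $F$. In Section~\ref{sect-cont}
we turn such density information into test functions for the capacity, and
deduce Theorem~\ref{thm-cont}. The solution $Hf$ is constructed in
Section~\ref{sect-Dir}, and Theorems~\ref{thm-kellogg} and~\ref{thm-unique} are
proved in Section~\ref{sect-kellogg}. The counterexample is given in
Section~\ref{sect-counter}.

\section{Preliminaries}\label{sect-prelim}

Throughout the paper, $F:\R^n\times\R^n\to[0,\infty)$ is measurable in $x$ and
convex in $\xi$, and
\begin{equation}\label{eq-basic}
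 F(x,0)=0,\qquad \sup_xF(x,\xi)<\infty\ \text{ for each }\xi,\qquad
 \lim_{|\xi|\to\infty}\inf_x\frac{F(x,\xi)}{|\xi|}=\infty.
\end{equation}
Sets such as $\{u>v\}$, and inequalities between Sobolev functions, are
understood up to sets of measure zero. For $\la\ge1$ let
\[
 \Ga_\la(x)=\{\xi:F(x,\xi)\le\la\},\qquad
 \Sigma_\la(x)=\Ga_\la(x)\cap(-\Ga_\la(x)),\qquad
 \|z\|_{x,\la}=\max_{\xi\in\Sigma_\la(x)}\xi\cdot z.
\]
For fixed $\la$, the norms $\|\cdot\|_{x,\la}$ are comparable to the Euclidean
norm, uniformly in $x$. The gradient of $\|\cdot\|_{x,\la}$ belongs to
$\Sigma_\la(x)$ a.e. By convexity,
\begin{equation}\label{eq-gauge}
   \xi\in(1+F(x,\xi)/\la)\,\Ga_\la(x)\quad\text{for all }\xi.
\end{equation}
Given a constant $A\ge1$, we put
\[
   B_\la(x)=\{y:\|y-x\|_{x,\la}<1/A\},
\]
and write $\tau B_\la(x)$ for the concentric ball with $\tau$ times the radius.
The balls $B_\la(x)$ decrease as $\la$ increases. By \eqref{eq-basic}, their
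diameters tend to zero as $\la\to\infty$, uniformly in $x$.

\begin{deff}\label{def-adm}
The integrand $F$ is \emph{admissible} if there are $A,A'\ge1$ such that
\begin{equation}\label{eq-slow}
  A^{-1}\Ga_\la(x)\subset\Ga_\la(y)\subset A\Ga_\la(x)
  \quad\text{whenever }\la\ge1\text{ and }y\in B_\la(x),
\end{equation}
and at least one of the following two conditions holds.
\begin{itemize}
\item[(S)] There are open convex sets $D_j=-D_j$, $j=1,2,\dots$, with diameters
tending to zero, such that for all $j$ and $x$ there is $\la\ge1$ with
$x+D_j\subset B_\la(x)\subset x+A'D_j$.
\item[(D)] $F(x,\pm2\xi)\le A'(F(x,\xi)+1)$ for all $x$ and $\xi$.
\end{itemize}
\end{deff}

Condition \eqref{eq-slow} is an anisotropic form of the condition (A1-$n$)
used in~\cite{HJ}. It makes the norms slowly varying in the sense of
H\"ormander~\cite[Section~1.4]{Ho}. Condition (S) says that the shapes of the
balls do not depend on $x$, so doubling is only required when they do.

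\begin{example}
(a) Let $\Phi:\R^n\to[0,\infty)$ be any convex superlinear function with
$\Phi(0)=0$, and assume that
\[
   \Phi(\xi/C)-C\le F(x,\xi)\le\Phi(C\xi)+C.
\]
All the sets $\Ga_\la(x)$ are then uniformly comparable to $\{\Phi\le\la\}$.
Hence \eqref{eq-slow} holds, and (S) holds with $D_j=cB_j(0)$ for a small $c$.
An arbitrary convex superlinear $F(\xi)$ is brought to this form by subtracting
a supporting affine function at $0$, which does not change the minimizers.

(b) Let $F(x,\xi)=\phi(x,|\xi|)$ satisfy \eqref{eq-basic} and, for some
$0<\beta\le1$,
\[
   \phi(x,\beta t)\le\phi(y,t)+1\quad\text{when }0\le t\le1/|x-y|.
\]
This covers the assumptions in~\cite{HJ}. Let $t(x)$ be the radius of
$\Ga_\la(x)$, let $A=2/\beta$ and let $|x-y|<1/At(x)$. The choice $t=t(x)$,
with $x$ and $y$ interchanged, gives $t(y)\ge t(x)/A$. The choice
$t=\min\{t(y),1/|x-y|\}$ gives $t\le At(x)$, and thus $t(y)\le At(x)$.
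So \eqref{eq-slow} holds, and (S) holds with Euclidean balls.

(c) Let $F=\sum_i|\xi_i|^{p_i(x)}$, where the $p_i$ are log-H\"older continuous
and $1<p^-\le p_i\le p^+<\infty$. Then $\Ga_\la(x)$ is comparable to the box
with sides $\la^{1/p_i(x)}$, and $B_\la(x)$ has diameter at most
$C\la^{-1/p^+}$. This gives \eqref{eq-slow}, and (D) is clear.
\end{example}

We do not assume that $F$ is even in $\xi$. Small sets will be measured using
\[
   G(x,\xi)=\min\bigl\{\tfrac12F(x,a)+\tfrac12F(x,b):a-b=2\xi\bigr\}.
\]
This function is even and convex in $\xi$ and satisfies \eqref{eq-basic}.
If $F$ is even, then $G=F$. In general $G(x,\cdot)\le\la$ on $\Sigma_\la(x)$ and
\begin{equation}\label{eq-G-level}
 \tfrac12(\Ga_\la(x)-\Ga_\la(x))\subset\{G(x,\cdot)\le\la\}
 \subset\Ga_\la(x)-\Ga_\la(x).
\end{equation}
The reflected integrand $F(x,-\xi)$ is admissible when $F$ is, and has the same
balls and the same $G$. Statements about subminimizers therefore have
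counterparts for superminimizers.

\begin{deff}
A \emph{test function} for $E\subset\R^n$ is a function
$\phi\in W^{1,1}\loc(\R^n)$ such that $0\le\phi\le1$ and $\phi=1$ in a
neighbourhood of $E$. The \emph{capacity} of $E$ is
\[
   C_F(E)=\inf_\phi\int(\phi+G(x,\nabla\phi))\,dx,
\]
with the infimum taken over all test functions. A compact set $K$ is
\emph{negligible} if it has test functions $\phi_j$ such that, for some $c>0$,
\begin{equation}\label{eq-negl}
  \int\phi_j\,dx\to0\quad\text{and}\quad
  M:=\limsup_{j\to\infty}\int G(x,c\nabla\phi_j)\,dx<\infty.
\end{equation}
A set is \emph{polar} if it is covered by countably many negligible compact
sets.
\end{deff}

The capacity is countably subadditive. Indeed, if $\phi_i$ are test functions
and $g=\sum_iG(x,\nabla\phi_i)$ is integrable, then the gradients of
$\max_{i\le m}\phi_i$ are bounded by $C+g$ and have energy at most $\int g\,dx$.
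By weak lower semicontinuity, the same energy bound holds for $\sup_i\phi_i$.
Note also that a compact set of capacity zero is negligible, with $M=0$.

\begin{lem}\label{lem-polar}
Let $K$ be a negligible compact set. Then $\Hm(K)=0$. If $C_F(K)=0$, or if $F$
satisfies $\nabla_2$, then for all $t,\eps>0$ and every open $U\supset K$ there
is a test function $\phi$ for $K$, with compact support in $U$, such that
\[
   \int G(x,t\nabla\phi)\,dx<\eps.
\]
In particular, polar sets have zero $\Hm$-measure, and they have zero capacity
if $F$ satisfies $\nabla_2$.
\end{lem}

\begin{proof}
Clearly $|K|=0$, so we may take $|U|$ as small as we like. Let $\eta$ be a
Lipschitz test function for $K$ with compact support in $U$, and put
$\psi=\min\{(2\phi_j-1)_+,\eta\}$. Since $\nabla\psi=0$ outside $\{\phi_j>1/2\}$,
whose measure tends to zero, we get for any given $\delta>0$ and large $j$ that
\begin{equation}\label{eq-local}
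   \int G(x,c\nabla\psi/2)\,dx<M+\delta.
\end{equation}
For every $T$ there is $C_T$ such that $T|\xi|\le G(x,c\xi/2)+C_T$. Hence
\[
   \int|\nabla\psi|\,dx\le(M+\delta+C_T|U|)/T,
\]
which can be made arbitrarily small. Thus $K$ has zero $1$-capacity. For
compact sets this is equivalent to $\Hm(K)=0$, see
Evans--Gariepy~\cite[Section~5.6.3]{EG}.

Next choose $\psi_1,\dots,\psi_N$ as in \eqref{eq-local}, so that $\psi_{i+1}$
is supported in an open set where $\psi_i=1$. At a.e.\ point at most one of
their gradients is nonzero. Their mean $\phi$ is a test function and
\[
   \int G(x,t\nabla\phi)\,dx=\sum_{i=1}^N\int G(x,t\nabla\psi_i/N)\,dx.
\]
Let $N\ge2t/c$. If $M=0$, then this sum is at most $N\delta$, and we take
$\delta$ small. If $F$ satisfies \eqref{eq-nabla2}, then so does $G$, and the
sum is at most
\[
   CN(2t/cN)^p(M+\delta)+C|U|.
\]
Here we take $N$ large and $|U|$ small. The last part of the lemma follows by
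countable subadditivity.
\end{proof}

\section{Quasiminimizers and a density estimate}\label{sect-density}

\emph{From now on we assume that $F$ is admissible.}

\begin{deff}
Let $U$ be open, $u\in W^{1,1}\loc(U)$ and $F(x,\nabla u)\in L^1\loc(U)$.
Then $u$ is a \emph{quasisubminimizer} in $U$ if there is $Q\ge1$ such that
\begin{equation}\label{eq-quasi}
 \int_{\{v\ne u\}}F(x,\nabla u)\,dx\le Q\int_{\{v\ne u\}}(F(x,Q\nabla v)+1)\,dx
\end{equation}
for all $v\in W^{1,1}\loc(U)$ with $v\le u$ and $\{v\ne u\}\Subset U$.
It is a \emph{subminimizer} if the right-hand side can be replaced by
$\int_{\{v\ne u\}}F(x,\nabla v)\,dx$. \emph{Quasisuperminimizers} and
\emph{superminimizers} are defined using $v\ge u$ instead.
A \emph{\textup{(}quasi\/\textup{)}minimizer} is a function with both
properties.
\end{deff}

We write
\[
   \overline u(x)=\esslimsup_{y\to x}u(y)\quad\text{and}\quad
   \underline u(x)=\essliminf_{y\to x}u(y).
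\]
The following estimate is of De Giorgi type. In place of cutoff functions we
use cones whose gradients lie in a sublevel set of $F$. Comparison functions
built from the integrand by duality appear also in Cellina~\cite{Ce}.

\begin{prop}\label{prop-density}
Let $u$ be a locally bounded quasisubminimizer in $U$. Let $x\in U$,
$b<\overline u(x)$ and $0<\tau\le1$. Then
\[
  \liminf_{\la\to\infty}\frac{|\{u>b\}\cap\tau B_\la(x)|}{|B_\la(x)|}>0.
\]
\end{prop}

\begin{proof}
Let $m=\overline u(x)$ and $\eps=\min\{m-b,\tau/3A^2Q\}$. Let $\la$ be so large
that $B:=B_\la(x)\Subset U$ and $u\le m+\eps$ in $B$.

Consider the convex body
$P=\{z:\xi\cdot z\le1\text{ for all }\xi\in\Ga_\la(x)\}$, and choose
$e_1,\dots,e_n\in P$ maximizing $\Delta:=|\det(e_1,\dots,e_n)|$. By Cramer's
rule, all points of $P$ have coordinates in $[-1,1]$ with respect to this basis.
The closed unit ball of $\|\cdot\|_{x,\la}$ is the convex hull of $P\cup(-P)$,
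and hence
\begin{equation}\label{eq-det}
   |B|\le2^n\Delta.
\end{equation}

Put $\psi(y)=\|y-x\|_{x,\la}/AQ$. By \eqref{eq-slow}, we have
$F(y,Q\nabla\psi(y))\le\la$ for a.e.\ $y\in B$. Also $|e_i\cdot\nabla\psi|\le1$.
For $m-\eps\le t<m$, let $w_t=(u-t-\psi)_+$ in $B$ and $w_t=0$ elsewhere, and
let $E_t=\{w_t>0\}$. Since $w_t=0$ where $\psi\ge2\eps$, it has compact support
in $\tau B$. Moreover $E_t\subset\{u>b\}$, and $|E_t|>0$ because $\psi(x)=0$ and
$t<\overline u(x)$. Using $v=u-w_t$ in \eqref{eq-quasi} we obtain
\[
   \int_{E_t}F(y,\nabla u)\,dy\le2Q\la|E_t|.
\]
By \eqref{eq-gauge} and \eqref{eq-slow},
$e_i\cdot\nabla u\le A(1+F(y,\nabla u)/\la)$ in $B$. This bound is only
one-sided, but $e_i\cdot\nabla w_t$ has integral zero. Therefore
\[
  \int|e_i\cdot\nabla w_t|\,dy=2\int(e_i\cdot\nabla w_t)_+\,dy\le8AQ|E_t|.
\]
Let $h(t)=\Delta^{-1}\int w_t\,dy$. This function is positive and Lipschitz,
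and $-h'(t)=|E_t|/\Delta$ a.e. The H\"older inequality and the
Gagliardo--Nirenberg inequality, applied in the coordinates given by
$e_1,\dots,e_n$, yield
\[
   h(t)\le8AQ(-h'(t))^{1+1/n}.
\]
Thus $(h^{1/(n+1)})'\le-c$ a.e.\ on $(m-\eps,m)$, where $c=c(n,A,Q)>0$, and so
$h(m-\eps)\ge(c\eps)^{n+1}$. As $w_t\le2\eps$, it follows from \eqref{eq-det}
that $|E_{m-\eps}|\ge(c/2)^{n+1}\eps^n|B|$.
\end{proof}

\section{Continuity of quasiminimizers}\label{sect-cont}

Let $S_j(x)=x+D_j$ if (S) holds, and $S_j(x)=B_j(x)$ otherwise. In both cases
the diameter of $S_j(x)$ tends to zero uniformly in $x$. Under the assumptions
of Proposition~\ref{prop-density}, used with $\tau=1/A'$, we have
\begin{equation}\label{eq-density-S}
  \liminf_{j\to\infty}\frac{|\{u>b\}\cap S_j(x)|}{|S_j(x)|}>0.
\end{equation}
For $v\in L^1(\R^n)$ and $0<\theta<1$, let
\[
   E_j(v,\theta)=\biggl\{x:\fint_{S_j(x)}v\,dy\ge\theta\biggr\}.
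\]
The next lemma provides test functions for these sets. Estimate
\eqref{eq-Jensen} in its proof is a Jensen-type inequality, cf.\
H\"ast\"o~\cite{Ha}.

\begin{lem}\label{lem-test}
For each $0<\theta<1$ there are $C$ and $j_0$ with the following property.
Let $v\in W^{1,1}(\R^n)$ have compact support, $0\le v\le1$ and
$\int G(x,\nabla v)\,dx<\infty$. Then for $j\ge j_0$ the closure of
$E_j(v,\theta)$ has a test function $\phi_j$ such that
\[
 \int\phi_j\,dx\le C\int v\,dx,\qquad
 \int G(x,\nabla\phi_j/C)\,dx\le C\int(v+G(x,\nabla v))\,dx,
\]
and $\int_{\{v=0\}}\phi_j\,dx\to0$ as $j\to\infty$.
\end{lem}

\begin{proof}
\emph{Case} 1. \emph{Condition \textup{(S)} holds.}
Let $g(x)=\fint_{x+D_j}v\,dy$. Then $g\in C^1(\R^n)$ and
$\nabla g(x)=\fint_{x+D_j}\nabla v\,dy$. We claim that
\begin{equation}\label{eq-Jensen}
  G\Bigl(x,\frac{\nabla g(x)}{4nAA'}\Bigr)\le m,
  \quad\text{where }m=1+\fint_{x+D_j}G(y,\nabla v)\,dy.
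\end{equation}
Fix $x$ and let $\la$ be as in (S). If $z\in D_j$ and $0<s<1$, then
$(1-s)D_j\subset D_j\cap(D_j+sz)$, and so
\[
   |g(x+sz)-g(x)|\le1-(1-s)^n.
\]
Hence $|z\cdot\nabla g(x)|\le n$ for $z\in D_j$. By (S) and duality,
$\nabla g(x)\in nAA'\Sigma_\la(x)$. This proves \eqref{eq-Jensen} when
$m\ge\la$.

If $m<\la$, then $x+D_j\subset B_m(x)$. By convexity, \eqref{eq-slow} and
\eqref{eq-G-level}, we have for a.e.\ $y\in x+D_j$ that
\[
   \nabla v(y)\in2A(1+G(y,\nabla v(y))/m)\,\{G(x,\cdot)\le m\}.
\]
Taking the mean gives $\nabla g(x)\in4A\{G(x,\cdot)\le m\}$, and
\eqref{eq-Jensen} follows again.

Now let $\phi_j=\min\{1,(4g/\theta-1)_+\}$. It equals $1$ on the open set
$\{g>\theta/2\}$. It vanishes outside $\{g>\theta/4\}$, which has measure at
most $4\theta^{-1}\int v\,dx$. Integrating \eqref{eq-Jensen} over this set gives
the energy estimate. The other two claims hold since $\phi_j\le4g/\theta$ and
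$g\to v$ in $L^1$ as $j\to\infty$.

\emph{Case} 2. \emph{Condition \textup{(D)} holds and $S_j(x)=B_j(x)$.}
Let $\kappa=1/4(A^2+1)$. The set $E_j(v,\theta)$ is bounded, so we can choose a
finite maximal family of balls $B^i=B_j(x_i)$, centred in it, such that the
$\kappa B^i$ are pairwise disjoint. By \eqref{eq-slow}, the norms belonging to
two intersecting balls differ at most by the factor $A^2$. Maximality therefore
shows that the balls $\frac14B^i$ cover $E_j(v,\theta)$. A comparison of volumes
shows that the $B^i$ have overlap bounded in terms of $n$ and $A$.

Put $\eta_i(y)=\min\{1,(2-2A\|y-x_i\|_{x_i,j})_+\}$ and
\[
  \phi_j=\max\Bigl\{\min\{1,4v/\theta\},\max_i\eta_i\Bigr\},\qquad
  Z_i=B^i\cap\{v<\theta/4\}.
\]
Then $\phi_j=1$ on each $\frac12B^i$. Since $\theta|B^i|\le\int_{B^i}v\,dx$,
we have $\int\phi_j\,dx\le C\int v\,dx$. Moreover,
$\nabla\eta_i(y)\in2A^2\Sigma_j(y)$ a.e., and thus
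\[
   G(y,\nabla\phi_j/C)\le G(y,\nabla v)+j\sum_i\chi_{Z_i}.
\]
On $\{v=0\}$ we have $\phi_j\le\sum_i\chi_{Z_i}$. Both remaining claims will
therefore follow from
\begin{equation}\label{eq-Z}
   j|Z_i|\le C\int_{B^i}G(z,\nabla v)\,dz.
\end{equation}

To prove \eqref{eq-Z}, let $N$ be the norm with unit ball $\Sigma_j(x_i)$, and
let $S=B^i\cap\{v\ge\theta/2\}$. Then $|S|\ge\theta|B^i|/2$. On a convex open set
of diameter $d$ containing $S$, one has
\[
  \Bigl|v(y)-\fint_Sv\,dz\Bigr|
  \le\frac{d^n}{n|S|}\int|y-z|^{1-n}|\nabla v(z)|\,dz\quad\text{a.e.},
\]
see Gilbarg--Trudinger~\cite[Lemma~7.16]{GT}. We apply this to $B^i$, in affine
coordinates in which $B(0,1)\subset B^i\subset B(0,\sqrt n)$ (John's theorem).
The result is that
\[
   1\le C_1\int_{B^i}k(y,z)N(\nabla v(z))\,dz\quad\text{for a.e. }y\in Z_i,
\]
where $C_1=C_1(n,\theta)$ and $k\ge0$ is a symmetric kernel with
$\int_{B^i}k(y,z)\,dz\le1$.

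Let $\delta=1/2AC_1$. Condition (D) implies that $F\le A'(G+1)$, and by
iteration that $F(z,\pm\xi/\delta)\le C_2(G(z,\xi)+1)$. Let $j\ge2C_2$ and
$\mu=j/2C_2$. Then
\[
  \{G(z,\cdot)\le\mu\}\subset\delta\Sigma_j(z)\subset\delta A\Sigma_j(x_i)
  \quad\text{for }z\in B^i,
\]
so that $C_1N(\xi)\le\frac12(1+G(z,\xi)/\mu)$ for all $\xi$. Consequently
$\mu\le\int_{B^i}k(y,z)G(z,\nabla v)\,dz$ for a.e.\ $y\in Z_i$. Integrating
over $Z_i$ gives \eqref{eq-Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cont}]
Let $u$ be a locally bounded quasiminimizer in $\Om$. Let $B$ be a Euclidean
ball with rational centre and radius such that $2B\Subset\Om$, and let $a<b$ be
rational. Take a Lipschitz function $0\le\eta\le1$ with compact support in $2B$
and $\eta=1$ on $B$. The functions
\[
   v=\tfrac12\min\{\eta,(u-b)_+\}\quad\text{and}\quad
   w=\tfrac12\min\{\eta,(a-u)_+\}
\]
satisfy the assumptions of Lemma~\ref{lem-test}, because
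$G(x,\pm\xi/2)\le F(x,\xi)$. For $l=2,3,\dots$ let
\[
   E=\bigcap_{j\ge l}\bigl(E_j(v,1/l)\cap E_j(w,1/l)\bigr).
\]
Let $\phi_j$ and $\psi_j$ be the test functions given by the lemma for $v$ and
$w$. Then $\min\{\phi_j,\psi_j\}$ are test functions for $\overline E$, with
energies bounded as in \eqref{eq-negl}. They tend to zero in $L^1$, since at
every point $v$ or $w$ vanishes. Hence $\overline E$ is negligible.

If $\underline u(x)<\overline u(x)$, then we choose $B\ni x$ and
$\underline u(x)<a<b<\overline u(x)$. Applying \eqref{eq-density-S} with a level
between $b$ and $\overline u(x)$, and its counterpart for quasisuperminimizers,
we see that $x\in E$ for some $l$. There are only countably many sets $E$, so
$\{\underline u<\overline u\}$ is polar. In particular $u=\overline u$ a.e., and
$\overline u$ is continuous at every point where $\underline u=\overline u$.
Lemma~\ref{lem-polar} completes the proof.
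\end{proof}

\section{The Dirichlet problem}\label{sect-Dir}

\emph{In the rest of the paper we also assume that $F$ is strictly convex
in $\xi$.}

\medskip
Let $f$ be a bounded Lipschitz function on $\R^n$ and put
\[
   \A_f=\{v\in W^{1,1}(\Om):\{v\ne f\}\Subset\Om\}.
\]
A sequence $u_m\in\A_f$ is \emph{minimizing} if $\int_\Om F(x,\nabla u_m)\,dx$
tends to the infimum of this integral over $\A_f$.

\begin{lem}\label{lem-H}
All minimizing sequences in $\A_f$ converge in $W^{1,1}(\Om)$ to the same
function $Hf$. It has finite energy and the following properties.
\begin{itemize}
\item[\textup{(a)}] If $f\le g$ on $\bdy\Om$, then $Hf\le Hg$.
\item[\textup{(b)}] If $v$ is a subminimizer in $\Om$ and
$\esslimsup_{\Om\ni y\to x}v(y)\le f(x)$ for all $x\in\bdy\Om$, then $v\le Hf$.
\end{itemize}
\end{lem}

\begin{proof}
Let $u_m$ be minimizing. By \eqref{eq-basic} the gradients are equi-integrable.
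As $\A_f$ is convex, the nonnegative functions
\[
  F(x,\nabla u_m)+F(x,\nabla u_l)-2F(x,\tfrac12(\nabla u_m+\nabla u_l))
\]
tend to zero in $L^1(\Om)$ as $m,l\to\infty$. On the set where
$|\nabla u_m|,|\nabla u_l|\le R$ and $|\nabla u_m-\nabla u_l|\ge\eps$, strict
convexity bounds them from below by a positive measurable function depending
only on $R$ and $\eps$. Hence $\nabla u_m$ is a Cauchy sequence in measure, and
thus in $L^1$. By the Poincar\'e inequality, $u_m$ converges in $W^{1,1}(\Om)$.
Interlacing two minimizing sequences shows that the limit is unique. Its energy
is finite by Fatou's lemma. Clearly $H0=0$ and $H(f+c)=Hf+c$ for constants $c$.

(a) After adding $\eps>0$ to $g$, we may assume that $f<g$ near $\bdy\Om$.
Let $v_m\in\A_g$ be minimizing. Then $\min\{u_m,v_m\}\in\A_f$ and
$\max\{u_m,v_m\}\in\A_g$, and their energies have the same sum as those of $u_m$
and $v_m$. So $\min\{u_m,v_m\}$ is minimizing, and $\min\{Hf,Hg\}=Hf$.

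(b) For $\eps>0$ we have $\{v-\eps>u_m\}\Subset\Om$. On this set the energy of
$v$ is at most that of $u_m$. Thus $\max\{u_m,v-\eps\}\in\A_f$ is minimizing,
and $v-\eps\le Hf$.
\end{proof}

By (a), $Hf$ depends only on $f|_{\bdy\Om}$ and
\begin{equation}\label{eq-contr}
   \|Hf-Hg\|_{L^\infty(\Om)}\le\max_{\bdy\Om}|f-g|.
\end{equation}
We extend $H$ to $C(\bdy\Om)$ by uniform approximation. Under the assumptions
of~\cite{HJ}, this is the usual solution. Indeed, for Lipschitz data the Sobolev
minimizer is then the norm limit of a minimizing sequence.

Next we extend truncations of $Hf$ across the boundary. Pasting lemmas of this
kind are used in Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} and
Adamowicz--Bj\"orn--Bj\"orn~\cite[Lemma~5.5]{ABB}.

\begin{lem}\label{lem-paste}
Let $f$ be a bounded Lipschitz function, and let $u=Hf$ in $\Om$ and $u=f$
elsewhere. If $U$ is open, $k\in\R$ and $f<k$ on $U\setminus\Om$, then
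$w=\max\{u,k\}$ is a subminimizer in $U$.
\end{lem}

\begin{proof}
Since $Hf-f\in W^{1,1}_0(\Om)$, we have $w\in W^{1,1}\loc(\R^n)$, with locally
finite energy. Let $v\le w$ with $V=\{v<w\}\Subset U$. We may assume that $v$
has finite energy on $V$. Replacing $v$ by $\max\{v,k\}$, we may also assume
that $v\ge k$. Then $V=\{v<u\}\subset\Om$, and $w=u$ on $V$.

Let $M=\max\{k,\sup f\}$. Choose a Lipschitz function $\psi\ge k$ with $\psi=k$
on $V$ and $\psi=M+1$ outside a compact subset of $U$. For $0<\delta<1$ put
$z=\max\{v+\delta,\psi\}$ in $U$ and $z=M+1$ elsewhere. Then $z$ has finite
energy in $\Om$, and $z\ge f$ near $\bdy\Om$. If $u_m\in\A_f$ is minimizing, then
$\min\{u_m,z\}\in\A_f$, and hence
\[
  \int_{\{u_m>z\}}F(x,\nabla u_m)\,dx\le\int_{\{u_m>z\}}F(x,\nabla z)\,dx+o(1).
\]
We may assume that $u_m\to u$ and $\nabla u_m\to\nabla u$ a.e. Note that $z>u$
outside $V$, while $z=v+\delta$ on $V$. Fatou's lemma on the left and dominated
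convergence on the right give
\[
   \int_{\{u>v+\delta\}}F(x,\nabla u)\,dx\le\int_VF(x,\nabla v)\,dx.
\]
Now let $\delta\to0$.
\end{proof}

\begin{prop}\label{prop-min}
For every $f\in C(\bdy\Om)$, the function $Hf$ is a bounded minimizer in $\Om$.
\end{prop}

\begin{proof}
For Lipschitz $f$, we apply Lemma~\ref{lem-paste} with $U=\Om$ and $k<\inf f$,
and likewise its counterpart for superminimizers. In general, $u=Hf$ is
therefore a uniform limit of bounded minimizers $u_j$.

Given a compact set $K\subset\Om$, choose a Lipschitz function $\psi$ which is
smaller than all $u_j$ on $K$ and larger than all $u_j$ near $\bdy\Om$.
Comparing $u_j$ with $\min\{u_j,\psi\}$ gives
$\int_KF(x,\nabla u_j)\,dx\le\int_\Om F(x,\nabla\psi)\,dx$. It follows that
$u\in W^{1,1}\loc(\Om)$, that $\nabla u_j\to\nabla u$ weakly in $L^1\loc$, and
that $u$ has locally finite energy.

Let $v\le u$ with $\{v<u\}\Subset\Om$, and let $\delta>0$. For large $j$,
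\[
   \{u>v+2\delta\}\subset\{u_j>v+\delta\}\subset\{u>v\}.
\]
Comparing $u_j$ with $\min\{u_j,v+\delta\}$, and using weak lower
semicontinuity, we get
\[
  \int_{\{u>v+2\delta\}}F(x,\nabla u)\,dx\le\int_{\{u>v\}}F(x,\nabla v)\,dx.
\]
Letting $\delta\to0$ shows that $u$ is a subminimizer. In the same way it is a
superminimizer.
\end{proof}

\section{The Kellogg property}\label{sect-kellogg}

As in \cite{BBS} and~\cite{ABB}, we reduce the problem to countably many
boundary functions and apply the pasting lemma to each of them.

\begin{proof}[Proof of Theorem~\ref{thm-kellogg}]
Fix a countable family of bounded Lipschitz functions whose restrictions are
dense in $C(\bdy\Om)$. By \eqref{eq-contr}, regularity only needs to be tested
on this family. By reflection, it is thus enough to show for each of its members
$f$ that
\[
   I_f=\Bigl\{x\in\bdy\Om:\esslimsup_{\Om\ni y\to x}Hf(y)>f(x)\Bigr\}
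\]
is polar. Let $u_m\in\A_f$ be minimizing, and extend $u_m$ and $u=Hf$ by $f$
outside $\Om$.

Let $k$ be rational, and let $B$ be a Euclidean ball with rational centre and
radius such that $f<k$ on $2B$. Take a Lipschitz function $0\le\eta\le1$ with
compact support in $2B$ and $\eta=1$ on $B$. For $l=2,3,\dots$ put
\begin{equation}\label{eq-vE}
  v=\min\{\eta,(u-k)_+\}\quad\text{and}\quad
  E=\bdy\Om\cap\bigcap_{j\ge l}E_j(v,1/l).
\end{equation}
These countably many sets $E$ cover $I_f$. Indeed, for $x\in I_f$ we can choose
$k$ and $B\ni x$ as above with $k<\overline u(x)$. By Lemma~\ref{lem-paste},
$\max\{u,k\}$ is a bounded subminimizer in $2B$. So \eqref{eq-density-S}, with
$k<b<\overline u(x)$, shows that $x\in E$ for some $l$.

It remains to see that $\overline E$ is negligible. The functions
$v_m=\min\{\eta,(u_m-k)_+\}$ have compact support in $\Om$ and converge to $v$
in $L^1(\R^n)$. Let $w_m=\frac12(v-v_m)_+$. By the definition of $G$,
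\[
  \int G(x,\nabla w_m)\,dx\le\frac12\int(F(x,\nabla v)+F(x,\nabla v_m))\,dx,
\]
and the right-hand side is bounded in $m$. For fixed $m$ and all large $j$, none
of the sets $S_j(x)$, $x\in\bdy\Om$, meets $\supp v_m$. Hence
$E\subset E_j(w_m,1/2l)$. Lemma~\ref{lem-test} now gives a test function
$\phi_m$ for $\overline E$ such that $\int G(x,\nabla\phi_m/C)\,dx$ is bounded
and $\int\phi_m\,dx\le C\int w_m\,dx\to0$. Thus $I$ is polar, and
Lemma~\ref{lem-polar} gives the remaining statements.
\end{proof}

In \cite{Bo}, \cite{BMT} and~\cite{Cl} the boundary values are instead taken in
the sense of $W^{1,1}_0(\Om)$. The same argument applies to that problem.

\begin{prop}
Assume that \textup{(S)} holds and let $f$ be a bounded Lipschitz function.
If $u$ is bounded and minimizes the energy in $f+W^{1,1}_0(\Om)$, then $u$ has
the essential limit $f(x)$ at $\Hm$-a.e.\ $x\in\bdy\Om$.
\end{prop}

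\begin{proof}
Extend $u$ by $f$. Let $k$, $B$, $v$ and $E$ be as in \eqref{eq-vE}, and let
$w=\max\{u,k\}$. If $k\le z\le w$ and $\{z<w\}\Subset2B$, then
$0\le w-z\le|u-f|$, so $w-z\in W^{1,1}_0(\Om)$. Comparing $u$ with $u-(w-z)$
shows that $w$ is a subminimizer in $2B$. As before, it therefore suffices to
prove that $\Hm(\overline E)=0$.

Since $0\le v\le|u-f|$, there are $v_m\in C_0^\infty(\Om)$ converging to $v$ in
$W^{1,1}(\R^n)$. For large $j$, the continuous function
$x\mapsto\fint_{x+D_j}|v-v_m|\,dy$ is at least $1/l$ on $\overline E$. Its
$W^{1,1}$-norm is at most that of $v-v_m$. Hence $\overline E$ has zero
$1$-capacity, and so $\Hm(\overline E)=0$.
\end{proof}

For the uniqueness we need a comparison principle with an exceptional set.

\begin{lem}\label{lem-comp}
\textup{(Comparison principle)}
Assume that $F$ is even in $\xi$. Let $u$ be a bounded subminimizer and $v$ a
bounded superminimizer in $\Om$, with $\int_\Om F(x,\nabla v)\,dx<\infty$. If
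\[
   \esslimsup_{\Om\ni y\to x}(u(y)-v(y))\le0
\]
for all $x\in\bdy\Om$ outside a set of capacity zero, then $u\le v$.
\end{lem}

\begin{proof}
It is enough to prove the conclusion after adding $\eps>0$ to $v$. The set $K$
of boundary points at which $\esslimsup(u-v)\ge0$ is then compact and has
capacity zero. Let $|u|,|v|<M$. By Lemma~\ref{lem-polar}, there are test
functions $\phi_i$ for $K$, with supports shrinking to $K$, such that
$\psi_i=M(2\phi_i-1)$ satisfies $\int F(x,\pm\nabla\psi_i)\,dx\to0$.

Let $W=\{u>v\}$, and let $w$ be either $v$ or $\frac12(u+v)$. The function
$\min\{u,\max\{w,\psi_i\}\}$ differs from $u$ exactly on $W\cap\{\psi_i<u\}$.
This set is relatively compact in $\Om$ and contains $W\setminus\supp\phi_i$.
Using that $u$ is a subminimizer and letting $i\to\infty$, we obtain
\[
   \int_WF(x,\nabla u)\,dx\le\int_WF(x,\nabla w)\,dx.
\]
The choice $w=v$ shows that the left-hand side is finite. Now let
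$w=\frac12(u+v)$. Comparing $v$ with $\max\{v,\min\{w,-\psi_i\}\}$, we get in the
same way that $\int_WF(x,\nabla v)\,dx\le\int_WF(x,\nabla w)\,dx$.

Adding the two inequalities and using strict convexity gives $\nabla u=\nabla v$
on $W$. Thus $(u-v)_+$ is constant in each component of $\Om$. The boundary of a
component has positive $\Hm$-measure, and so it contains a point outside $K$.
Hence the constant is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
By Proposition~\ref{prop-min} and Theorem~\ref{thm-kellogg}, $Hf$ has the stated
properties. Let $u$ be another such function, and let $g$ be Lipschitz with
$g\ge f$ on $\bdy\Om$. By Theorem~\ref{thm-kellogg}, Lemma~\ref{lem-comp} applies
to $u$ and $Hg$, so $u\le Hg$. Letting $g\to f$ uniformly gives $u\le Hf$.
The opposite inequality is obtained by changing signs.

A compact set of irregular points has capacity zero by
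Theorem~\ref{thm-kellogg}. Conversely, let $K$ be compact with $C_F(K)=0$, let
$B\supset K$ be an open ball and put $\Om=B\setminus K$. Then $K\subset\bdy\Om$,
since $|K|=0$. Let $f$ be Lipschitz with $f=1$ near $K$ and $f=0$ near $\bdy B$.
Lemma~\ref{lem-polar} provides a sequence in $\A_f$ whose energies tend to zero
and whose supports shrink to $K$. Thus $Hf=0$, and all points of $K$ are
irregular.
\end{proof}

\section{Nearly linear growth}\label{sect-counter}

In this section we prove Theorem~\ref{thm-counter}. Let $\Psi(t)=t\log(1+t)$,
$F(\xi)=\Psi(|\xi|)$ and $B=B(0,1)$. Young's inequality $st\le e^s+t\log t-t$
gives
\begin{equation}\label{eq-Young}
   (s+1)t\le e^s+\Psi(t)\quad\text{for }s,t\ge0.
\end{equation}

The set $K$ will carry a measure $\nu$ which bounds the flux of $Hf$ into $K$,
however large the boundary values are. At the same time, $\nu$ will be so spread
out that this flux can only produce a bounded solution.

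Let $\omega=\Hm(\bdy B)$. For a compactly supported probability measure $\mu$,
put
\[
   \sigma_\mu(x)=\frac1\omega\int\frac{y-x}{|y-x|^n}\,d\mu(y).
\]
Then
\begin{equation}\label{eq-rep}
   \int\eta\,d\mu=\int\sigma_\mu\cdot\nabla\eta\,dx
\end{equation}
for all Lipschitz $\eta$ with compact support. For measurable $V\ge0$ we write
\[
  [V]=\sup_{x\in\R^n,\ 0<\rho\le10}
     \frac{\log^2(e+1/\rho)}{\rho^{n-1}}\int_{B(x,\rho)}V\,dy.
\]
This quantity is subadditive, and it is finite when $V$ is bounded.

\begin{lem}\label{lem-Cantor}
There are compact sets $B\supset K_0\supset K_1\supset\dots$ such that $K_k$ is
the union of $N_k$ disjoint closed balls of radius $r_k$, where $r_k\to0$ and
\begin{equation}\label{eq-cost}
   N_k\omega r_k^{n-1}\log(1/r_k)\to1,
\end{equation}
and such that the normalized Lebesgue measures $\nu_k$ on $K_k$ satisfy
$\sup_k[e^{|\sigma_{\nu_k}|}]<\infty$.
\end{lem}

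\begin{proof}
Let $K_0=\overline{B(0,1/2)}$. Assume that $K_{k-1}$ has been chosen, and put
$\mu=\nu_{k-1}$. Then $\sigma_\mu$ is bounded. Fix $0<\eps<1$. The constants
below may depend on $K_{k-1}$ and $\eps$, but not on the small parameter $d$.

Consider those cubes in a grid of mesh $d$ which are contained in $K_{k-1}$.
Let $Z$ be the set of their centres and $N$ their number, so that
$Nd^n\to|K_{k-1}|$ as $d\to0$. Let $r$ be the smallest positive solution of
\[
   N\omega r^{n-1}s=1,\quad\text{where }s=L-\sqrt L\text{ and }L=\log(1/r).
\]
Then $r\to0$ and $r^{n-1}s\le Cd^n$, and so $r/d\to0$. For small $d$, the closed
balls of radius $r$ centred in $Z$ are thus disjoint and contained in $K_{k-1}$.
Let $\nu$ be the normalized Lebesgue measure on their union. By Newton's theorem,
\[
  \sigma_\nu(x)=\frac1{N\omega}\sum_{z\in Z}\frac{z-x}{\max\{|z-x|,r\}^n}.
\]

Remove from this sum the term of one centre closest to $x$. All the other
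centres are at distance at least $d/2$ from $x$. We claim that the remaining sum
tends to $\sigma_\mu(x)$ as $d\to0$, uniformly in $x$. To see this, split the
kernel $y/|y|^n$ by a cutoff function into a part supported in $B(0,\delta)$ and
a bounded Lipschitz part. The first part contributes at most $C\delta$ to
$\sigma_\mu(x)$. It also contributes at most $C\delta$ to the sum, since each
term is at most $C\int|y-x|^{1-n}\,dy$, taken over the corresponding cube. For
the second part we have Riemann sums, which converge uniformly in $x$. This
proves the claim.

Consequently, for small $d$,
\[
  |\sigma_\nu(x)|\le|\sigma_\mu(x)|+\eps
     +s\min\{1,(r/\dist(x,Z))^{n-1}\}.
\]
Let $R=r(s/\eps)^{1/(n-1)}$ and $T=\{x:\dist(x,Z)<R\}$. Then
\[
   e^{|\sigma_\nu|}\le e^{2\eps}e^{|\sigma_\mu|}+Ce^s\chi_T.
\]
Since $R^{n-1}\le Cd^n$, we have for $R\le\rho\le10$ that
\[
   |T\cap B(x,\rho)|\le CR^n(1+(\rho/d)^n)\le CR\rho^{n-1}.
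\]
For $\rho<R$ we use the trivial bound $C\rho^n$. As $r\le R\le CrL$, it follows
that
\[
   [e^s\chi_T]\le Ce^sR\log^2(e+1/R)\le CL^3e^{-\sqrt L}\to0
   \quad\text{as }d\to0.
\]
Choosing first $\eps$ and then $d$ small enough, we get $r<1/k$ and
$[e^{|\sigma_\nu|}]\le[e^{|\sigma_\mu|}]+2^{-k}$. We let $K_k=\supp\nu$.
The left-hand side of \eqref{eq-cost} equals $L/s$, which tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Let $K=\bigcap_kK_k$ and $\Om=B\setminus K$. By \eqref{eq-cost} we have $|K|=0$,
and so $K\subset\bdy\Om$. After passing to a subsequence, $\nu_k$ converges
weakly to a probability measure $\nu$ on $K$. Put $\sigma=\sigma_\nu$. Then
$\sigma_{\nu_k}\to\sigma$ outside $K$, and Fatou's lemma gives
\begin{equation}\label{eq-sigma}
   [e^{|\sigma|}]<\infty.
\end{equation}
In particular, $Y:=\int_Be^{|\sigma|}\,dx<\infty$.

\medskip
\emph{Step} 1. \emph{The capacity of $K$ is positive.}
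Otherwise Lemma~\ref{lem-polar} gives, for every $t>0$, a test function $\phi$
for $K$ with compact support in $B$ and $\int\Psi(t|\nabla\phi|)\,dx\le1$.
By Jensen's inequality, we can mollify $\phi$ and keep these properties. Then
\eqref{eq-rep} and \eqref{eq-Young} yield
\[
   t=\int t\phi\,d\nu\le\int_B|\sigma|\,t|\nabla\phi|\,dx\le Y+1,
\]
which is false for large $t$.

\medskip
Now let $M>0$, and let $f\ge0$ be a Lipschitz function with compact support in
$B$ and $f=M$ near $K$. Let $u=Hf$, extended by $f$. Then $u\in W^{1,1}(\R^n)$
has finite energy and vanishes outside $B$. We shall show that $u\le C_0$, where
$C_0$ is independent of $M$.

\medskip
\emph{Step} 2. \emph{The flux of $u$ is at most $\nu$.}
Put $a=(\nabla F)(\nabla u)$. Since
$\log(1+t)\le\Psi'(t)\le1+\log(1+t)$, we have
\[
   a\cdot\nabla u\ge\Psi(|\nabla u|)\quad\text{and}\quad
   e^{|a|}\le e(1+|\nabla u|)\in L^1(B).
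\]
By Proposition~\ref{prop-min} and dominated convergence,
$\int a\cdot\nabla\zeta\,dx=0$ for all Lipschitz $\zeta$ with compact support in
$\Om$. We claim that
\begin{equation}\label{eq-flux}
   \int a\cdot\nabla\eta\,dx\le\int\sigma\cdot\nabla\eta\,dx
\end{equation}
for all Lipschitz $\eta\ge0$ with compact support in $B$.

Let $\delta_k=r_k/\log(1/r_k)$ and
$\phi_k=\min\{1,(2-\dist(\cdot,K_k)/\delta_k)_+\}$. Then $\phi_k=1$ near $K$ and
$|\supp\phi_k|\to0$. Moreover $|\nabla\phi_k|\le1/\delta_k$, and $\nabla\phi_k$
vanishes outside $N_k$ spherical shells, each of measure
$(1+o(1))\omega r_k^{n-1}\delta_k$. Since
$\delta_k\Psi(1/\delta_k)=(1+o(1))\log(1/r_k)$, it follows from \eqref{eq-cost}
that
\[
   \limsup_{k\to\infty}\int\eta\Psi(|\nabla\phi_k|)\,dx
   \le\lim_{k\to\infty}\int\eta\,d\nu_k=\int\eta\,d\nu.
\]
Testing with $\zeta=\eta(1-\phi_k)$ and using \eqref{eq-Young}, we get
\[
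 \int(1-\phi_k)\,a\cdot\nabla\eta\,dx=\int\eta\,a\cdot\nabla\phi_k\,dx
 \le\int_{\supp\phi_k}\eta e^{|a|}\,dx+\int\eta\Psi(|\nabla\phi_k|)\,dx.
\]
Letting $k\to\infty$ and using \eqref{eq-rep} proves \eqref{eq-flux}.

Inequality \eqref{eq-flux} also holds for $\eta=(u-l)_+$, $l>0$. Indeed, let
$\eta_j(x)=\theta_j(\eta*\varrho_j)(x/\theta_j)$, where $\theta_j\nearrow1$ and
the mollifiers $\varrho_j$ have supports so small that $\eta_j\in C_0^\infty(B)$.
Then $\nabla\eta_j\to\nabla\eta$ in $L^1$, and the functions
$\Psi(|\nabla\eta_j|)$ are equi-integrable by Jensen's inequality. By
\eqref{eq-Young}, so are $a\cdot\nabla\eta_j$ and $\sigma\cdot\nabla\eta_j$, and
we can pass to the limit.

\medskip
\emph{Step} 3. \emph{The bound for $u$.}
With $\eta=(u-l)_+$, inequalities \eqref{eq-flux} and \eqref{eq-Young} give
\[
  \int_{\{u>l\}}\Psi(|\nabla u|)\,dx
  \le\int_{\{u>l\}}\bigl(e^{|\sigma|}+\Psi(|\nabla u|)-|\nabla u|\bigr)\,dx.
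\]
The two integrals of $\Psi(|\nabla u|)$ are finite and cancel. Let $P(l)$ be the
perimeter of $\{u>l\}$. By the coarea formula, we arrive at
\begin{equation}\label{eq-y}
   y(l):=\int_l^\infty P(t)\,dt=\int_{\{u>l\}}|\nabla u|\,dx
   \le\int_{\{u>l\}}e^{|\sigma|}\,dx\le Y.
\end{equation}

We estimate the last integral by the boxing inequality of Gustin~\cite{Gu}, in
the manner of Meyers--Ziemer~\cite{MZ}. Let $0<P(l)<\infty$. Almost every point
of $\{u>l\}\subset B$ is the centre of a ball, of radius $\rho\le2$, which this
set fills exactly to one half. By the relative isoperimetric inequality, the
perimeter of the set within such a ball is at least $c\rho^{n-1}$. The
$5r$-covering lemma therefore covers almost all of $\{u>l\}$ by balls of radii
$\rho_i\le10$ with $\sum_i\rho_i^{n-1}\le CP(l)$. From \eqref{eq-sigma} and
\eqref{eq-y} we conclude that
\begin{equation}\label{eq-yP}
   y(l)\le C\sum_i\frac{\rho_i^{n-1}}{\log^2(e+1/\rho_i)}
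   \le\frac{CP(l)}{\log^2(e+1/P(l))}.
\end{equation}
Here and below the constants are independent of $M$. If $P(l)=0$, then
$|\{u>l\}|=0$ and $y(l)=0$.

For $j=0,1,\dots$ consider the interval
$J_j=\{l>0:2^{-j-1}Y<y(l)\le2^{-j}Y\}$. On it we have
\[
   P(l)\ge c(1+j)^22^{-j}.
\]
This is clear if $P(l)\ge2^{-j/2}$, and otherwise it follows from \eqref{eq-yP}.
As $\int_{J_j}P\,dl\le2^{-j}Y$, the length of $J_j$ is at most $C(1+j)^{-2}$.
These bounds have a finite sum $C_0$. Hence $y(l)=0$ for $l>C_0$, which means
that $u\le C_0$.

\medskip
Taking $M>C_0$, we see that every point of $K$ is irregular. Finally, let $v$ be
a bounded minimizer in $\Om$ which tends to zero at $\bdy B$, and take
$M\ge\|v\|_\infty$. Then Lemma~\ref{lem-H}\,(b) shows that $\pm v\le u\le C_0$.
\end{proof}

The functions $\phi_k$ in Step~2 show that $K$ is negligible, as
Theorem~\ref{thm-kellogg} leads one to expect. Without $\nabla_2$, a polar set
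can thus have positive capacity.

\end{document}
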